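\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\fq{\mathbb{F}_q}
\def\fb{\overline{\mathbb{F}}_q}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}

\title[Complete $4$-general sets of optimal order]{Complete $4$-general sets of optimal order in $PG(N,q)$, $q$ a power of $2$ or $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Math. Subj. Class.}: 51E22, 94B75}

\begin{document}
\begin{abstract}
A complete $4$-general set in $PG(N,q)$ has more than $q^{(N-2)/3}$ points, by counting. We prove that this bound has the right order of magnitude as $N$ grows, for every fixed non-prime $q$ of characteristic $2$ or $3$. It follows that over these fields there are quasi-perfect double-error-correcting linear codes of every large codimension, with bounded covering density. The sets are obtained from unions of twisted cubics over an extension field.
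\end{abstract}
\maketitle

\section{Introduction}

A set of points of $PG(N,q)$ is a cap if any three of its points are independent, and it is \emph{$4$-general} if any four of its points are independent. In either case the set is called \emph{complete} when no point can be added without losing the property. Following \cite{Pav}, we write $T_3(N,q)$ for the smallest size of a complete $4$-general set in $PG(N,q)$.

The basic question on small complete sets is whether the counting bound has the right order. For caps this bound is $\sqrt2\,q^{(N-1)/2}$. It is attained up to a constant factor when $q$ is even and $N$ is odd \cite{Segre,PS}, when $q$ is an even square and $N\ge4$ is even \cite{BGMP}, and when $N\equiv1\pmod 4$ \cite{CCMP}. For even $q$, Davydov, Giulietti, Marcugini and Pambianco \cite{DGMP} showed how to lift any small complete plane arc to a small complete cap in higher dimension.

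Much of the interest in this question comes from Coding Theory. The points of a complete cap are the columns of a parity check matrix of a quasi-perfect code correcting one error, apart from sporadic exceptions. Quasi-perfect codes correcting \emph{two} errors arise in the same way from complete $4$-general sets. Precisely, for $q>3$ such a set of size $k>N+1$ gives a $[k,k-N-1,d]_q$-code with $d\in\{5,6\}$ and covering radius $3$, see \cite{Pav}. The quality of the code as a covering is measured by its density
$$
q^{-(N+1)}\sum_{i=0}^3\binom ki(q-1)^i .
$$

This paper answers the question for $4$-general sets, over infinitely many fields. The planes spanned by a complete $4$-general set of size $k$ cover the space. Hence $\binom k3q^3\ge q^{N+1}$, and
\begin{equation}\label{lower}
T_3(N,q)>6^{1/3}\,q^{\frac{N-2}{3}} .
\end{equation}
The known upper bounds are as follows.
\begin{itemize}
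\item Pavese \cite{Pav} described complete $4$-general sets for $q=3,4$. Their size is of order $q^{N/2}$.
\item For $N=3,4$ and bounded $q$, small examples were found by computer, see \cite{BDMP}.
\item For $q=2$, Redman, Rose and Walker \cite{RRW} adapted a method of Ruzsa \cite{Ruz} and obtained maximal Sidon sets in $\mathbb F_2^N$ of size $O((N2^N)^{1/3})$.
\item For $N$ fixed and $q\to\infty$, Schillewaert and Verstra\"ete \cite{SV} proved that
$$
T_3(N,q)\le(1+o(1))\bigl(4(N+1)\ln q\bigr)^{1/3}q^{\frac{N-2}{3}} .
$$
\end{itemize}
The last two bounds are probabilistic. Both exceed (\ref{lower}) by a factor of order $(N\ln q)^{1/3}$, which is the price of covering every point by chance. Our main result removes the dependence of this factor on $N$.

\begin{theorem}\label{main}
Let $q$ be a power of $2$ or $3$ which is not a prime. There is $N_0(q)$ such that for all $N\ge N_0(q)$
$$
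T_3(N,q)\le 1000\,q^{\frac{N+14}{3}} .
$$
In particular, for fixed $q$ the order of magnitude of $T_3(N,q)$ is $q^{N/3}$.
\end{theorem}

\begin{corollary}\label{codes}
Let $q$ be as in Theorem \ref{main}. For every sufficiently large $r$ there is a quasi-perfect double-error-correcting linear code over $\fq$ with codimension $r$ and covering density less than $10^9q^{16}$.
\end{corollary}

As far as we know, no family of such codes with bounded density was previously available over any of these fields. The result has clear limits. The ratio between our bound and (\ref{lower}) depends on $q$, so nothing is gained over \cite{SV} when $N$ is fixed and $q$ grows. The method does not apply to prime fields or in characteristic at least $5$. It also leaves open the order of the smallest complete plane arc, on which the bounds of \cite{DGMP} depend.

Our sets consist of one twisted cubic, defined over a large extension of $\fq$, above each point of a fixed small projective space. Several ingredients have earlier sources. Fibres made of curves over an extension field, and the use of the additivity of $x\mapsto x^2$, go back to \cite{Segre,PS,DGMP}. A single fibre gives a parity check matrix of a BCH code \cite{MWS}. Grace and Voloch \cite{GV} excluded collinear triples from a union of parabolas by finitely many conditions on the coefficients, and our condition (B) is of that kind. Lemma \ref{slab} is a form of Ruzsa's counting argument \cite{Ruz,RRW}. Galois groups were used to construct complete plane sets in \cite{BM}.

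The new point is the covering mechanism. We represent a vector using two points of one cubic and one further point. In characteristic $3$ the equations are then linear. In characteristic $2$ they reduce to a quadratic equation, and we choose thirteen cubics so that an even number of the thirteen resulting equations are insoluble. So at least one has a solution.

In Section \ref{s2} the sets are defined and shown to be $4$-general. Their covering properties are established in Section \ref{s3} for even $q$ and in Section \ref{s4} for odd $q$, where Theorem \ref{main} is deduced. The existence of suitable coefficients requires a computation of monodromy groups, which is left to the Appendix.

\section{Unions of twisted cubics}\label{s2}

From now on $p\in\{2,3\}$, $q>p$ is a power of $p$, and $e=5-p$. Let $c\ge3$ be an integer, let $n$ be a positive \emph{even} integer, and put $E=\mathbb F_{q^n}$. We regard
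$$
V=\fq^{\,c}\oplus E^3
$$
as the $\fq$-vector space underlying $PG(N,q)$, where $N+1=c+3n$.

Fix a set $L\subset\fq^{\,c}$ containing exactly one representative of each point of $PG(c-1,q)$. Its elements are called \emph{labels}. Note that $21\le|L|\le\frac43q^{c-1}$. Every point of $PG(N,q)$ has a representative of the form
$$
(z,a,w^p,d),\qquad z\in L\cup\{0\},\quad a,w,d\in E .
$$

Given elements $\alpha_z,g_z\in E$ for $z\in L$, we require first that
\begin{itemize}
\item[(A)] all $\alpha_z$ and $g_z$ are non-zero, and for $z\ne z'$ neither $\alpha_z/\alpha_{z'}$ nor $g_z/g_{z'}$ belongs to $\fq$.
\end{itemize}
Define
\begin{equation}\label{S}
P_z(x)=\bigl(z,\ x,\ (\alpha_zx)^p,\ x^e/g_z\bigr),\qquad
S=\{P_z(x)\mid z\in L,\ x\in E^*\}.
\end{equation}
Distinct vectors of $S$ represent distinct points. Up to order and scaling, the last three coordinates of $P_z(x)$ are $x,x^2,x^3$. Two of these are additive in $x$, which is the reason for our restriction on $p$.

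\begin{definition}
A \emph{pattern} $\pi$ is a list of four pairs $(z_i,\lambda_i)\in L\times\fq^*$ with $\sum\lambda_iz_i=0$, such that either the four labels are distinct (\emph{type I}), or $z_1=z_2$ and $z_2,z_3,z_4$ are distinct (\emph{type II}). Two patterns are \emph{equivalent} if they differ by a reordering and a common factor in the $\lambda_i$.
\end{definition}

In type II we have $\lambda_1+\lambda_2\ne0$, because $z_3$ and $z_4$ are independent. To a pattern we attach the elements
$$
\theta_i=\alpha_{z_i}\lambda_i^{1/p-1},\qquad h_i=\lambda_i^{e-1}g_{z_i},
$$
and the subspace and form
$$
\Pi_\pi=\Bigl\{y\in E^4\Bigm|\sum y_i=\sum\theta_iy_i=0\Bigr\},\qquad f_\pi(y)=\sum y_i^e/h_i .
$$
By (A), $\theta_3\neq\theta_4$, so $\Pi_\pi$ has dimension $2$. Our second requirement is that
\begin{itemize}
\item[(B)] for every pattern $\pi$, the form $f_\pi$ has no non-trivial zero in $\Pi_\pi$.
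\end{itemize}
Equivalent patterns give the same condition.

\begin{proposition}\label{general}
If {\rm(A)} and {\rm(B)} hold, then $S$ is $4$-general.
\end{proposition}

\begin{proof}
Suppose that $\sum\lambda_iP_{z_i}(x_i)=0$ is a relation among at most four distinct vectors of $S$, with all $\lambda_i\in\fq^*$. The \emph{weight} of a label is the sum of the coefficients attached to it.

Assume first that all weights are zero. If only one label occurs, the vectors $(1,x_i,x_i^2,x_i^3)$ are dependent, which is impossible. Otherwise two labels $z,z'$ occur, twice each, with coefficients $\lambda,-\lambda$ and $\mu,-\mu$. Let $u,u'\ne0$ be the corresponding differences of the $x_i$. Then
$$
\lambda u+\mu u'=0,\qquad\lambda(\alpha_zu)^p+\mu(\alpha_{z'}u')^p=0 .
$$
This gives $(\alpha_z/\alpha_{z'})^p\in\fq$, contrary to (A).

Assume now that some weight is non-zero. Any two labels are independent, so at least three weights are non-zero. If the relation has just three terms, split the first into two terms with non-zero coefficients; this is possible as $q>2$. After reordering, the pairs $(z_i,\lambda_i)$ form a pattern $\pi$. Put $y_i=\lambda_ix_i\neq0$. The second coordinate of the relation gives $\sum y_i=0$. The $p$-th root of the third gives $\sum\theta_iy_i=0$. The fourth gives $f_\pi(y)=0$. This contradicts (B).
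\end{proof}

When $p=2$ we fix a set $G$ of thirteen labels, and we also require that
\begin{itemize}
\item[(C)] $\displaystyle\sum_{z\in G}g_z\alpha_z^{\,j}=0$ for $0\le j\le4$,\quad and\quad $\displaystyle\sum_{z\in G}\alpha_z=\sum_{z\in G}\alpha_z^3=0$.
\end{itemize}

\begin{proposition}\label{exist}
Given $q$ and $c$, for every sufficiently large even $n$ there are $\alpha_z,g_z\in E$ satisfying {\rm(A)}, {\rm(B)} and, if $p=2$, also {\rm(C)}.
\end{proposition}

The proof is given in the Appendix.

We say that a vector is \emph{covered} if it is an $\fq$-linear combination of at most three vectors of $S$. We shall not cover all of $V$, but the remaining vectors will lie in a few sets of the following kind. For $z\in L\cup\{0\}$ and a non-zero linear form $\ell$ on $E^2$, the set
$$
\{(z,a,w^p,d)\mid \ell(a,w)=0\}
$$
is called a \emph{slab}. If $F$ is a non-zero binary form of degree $j\ge1$ over $E$, then the vectors with a given first component $z$ and with $F(a,w)=0$ lie in at most $j$ slabs.

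\begin{lemma}\label{slab}
Assume that $S$ is $4$-general, and that there are $m$ slabs containing all the uncovered vectors with first component in $L\cup\{0\}$. Then every complete $4$-general set containing $S$ has at most $(|L|+2m)q^n$ points.
\end{lemma}

\begin{proof}
Let $T$ be such a set. A point of $T\setminus S$ is not covered, so it has a representative in one of the $m$ slabs. Let $v_1,\ldots,v_k$ represent distinct points of $T$ and lie in the same slab. The differences $v_i-v_j$ with $i<j$ are distinct, since a coincidence would be a non-trivial relation among at most four points of $T$. A slab is a coset of an additive subgroup of order $q^{2n}$. Hence $\binom k2\le q^{2n}$, and $k\le2q^n$. As $|S|<|L|q^n$, the claim follows.
\end{proof}

\section{Sets in spaces of even order}\label{s3}

In this section $p=2$, and (A) and (C) are assumed. Let $\mathrm{Tr}$ be the trace from $E$ to $\mathbb F_2$. The equation $Y^2+Y=\varphi$ is soluble in $E$ exactly when $\mathrm{Tr}(\varphi)=0$. Since $n$ is even, $\mathrm{Tr}(1)=0$. Since $|G|$ is odd, we obtain the following principle.
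\begin{itemize}
\item[($*$)] If $\varphi_z\in E$ for $z\in G$ and $\sum_{z\in G}\varphi_z\in\{0,1\}$, then $Y^2+Y=\varphi_z$ is soluble in $E$ for some $z\in G$.
\end{itemize}

\begin{lemma}\label{even1}
For each $b\in L$, the uncovered vectors with first component $b$ lie in at most $365$ slabs.
\end{lemma}

\begin{proof}
Let $P=(b,a,w^2,d)$ and $U=w+\alpha_ba$. We discard the slab $U=0$. Fix two distinct elements $\kappa_1,\kappa_2\in\fq\setminus\{0,1\}$. For $z\in G$ and $\kappa\in\{\kappa_1,\kappa_2\}$ put
$$
\tau=\tau(z,\kappa)=\alpha_b+\alpha_z/\sqrt\kappa .
$$
By (A), these $26$ elements are distinct and non-zero; when $z=b$ this uses $\kappa\ne1$. We also discard the $26$ slabs $a\tau+U=0$.

We look for a representation
\begin{equation}\label{rep}
P=P_b(x)+\kappa P_z(y)+\kappa P_z(y+u).
\end{equation}
The first components agree. The next two agree exactly when
$$
x+\kappa u=a,\qquad\alpha_bx+\sqrt\kappa\,\alpha_zu=w,
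$$
that is, when $u=U/(\kappa\tau)$ and $x=a+U/\tau$. Both are non-zero. With $y=uY$, the last components agree exactly when
$$
x^3/g_b+\kappa u^3(Y^2+Y+1)/g_z=d .
$$
This is the equation $Y^2+Y=\varphi_{z,\kappa}$, where
$$
\varphi_{z,\kappa}=1+\frac{\kappa^2}{U^3}\,g_z\Bigl(d\tau^3+\frac{(a\tau+U)^3}{g_b}\Bigr).
$$
The expression in brackets is a polynomial of degree at most $3$ in $\alpha_z$, with coefficients independent of $z$. By (C), $\sum_{z\in G}\varphi_{z,\kappa}=1$. So by ($*$), for $i=1,2$ there is $z_i\in G$ such that $Y^2+Y=\varphi_{z_i,\kappa_i}$ has a solution.

Such a solution shows that $P$ is covered, unless $y=0$ or $y+u=0$. In that case $Y\in\{0,1\}$, so $d=H_{z_i,\kappa_i}(a,U)$, where
$$
H_{z,\kappa}(a,U)=\frac{(a+U/\tau)^3}{g_b}+\frac{U^3}{\kappa^2\tau^3g_z}.
$$
Thus an uncovered $P$ satisfies $H_{z_1,\kappa_1}(a,U)=H_{z_2,\kappa_2}(a,U)$. These two cubic forms have the same coefficient of $a^3$ and different coefficients $1/(\tau g_b)$ of $a^2U$. Their difference is therefore $U$ times a non-zero quadratic form. Each of the $169$ pairs $(z_1,z_2)$ thus accounts for at most two more slabs. The total is at most $1+26+338=365$.
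\end{proof}

\begin{lemma}\label{even2}
The uncovered vectors with first component $0$ lie in at most $80$ slabs.
\end{lemma}

\begin{proof}
Let $P=(0,a,w^2,d)$. We discard the slabs $a=0$ and $w=0$. Choose $\lambda_1,\lambda_2,\lambda_3\in\fq^*$ with sum zero; they are distinct. For $z\in G$ put $W=w/\alpha_z$, and look for a representation $P=\sum\lambda_iP_z(x_i)$.

The second and third components agree exactly when
$$
\sum\lambda_ix_i=a,\qquad\sum\sqrt{\lambda_i}\,x_i=W .
$$
As $\lambda_1\ne\lambda_2$, there is a unique solution $(\xi_1,\xi_2,\xi_3)$ with $\xi_3=0$. Each $\xi_i$ is a linear form in $a,W$ over $\fq$, independent of $z$. The general solution is $x_i=\xi_i+t$ with $t\in E$. Write
$$
\sum\lambda_i\xi_i^3=\sum_{j=1}^4C_ja^{j-1}W^{4-j},\qquad C_j\in\fq .
$$
Since $\sum\lambda_i=0$, the last components agree exactly when
$$
\sum\lambda_i\xi_i^3+W^2t+at^2=g_zd .
$$
With $t=W^2Y/a$ this becomes
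$$
Y^2+Y=\frac{ad}{w^4}\,g_z\alpha_z^4+\sum_{j=1}^4C_j\Bigl(\frac aw\Bigr)^j\alpha_z^{\,j}.
$$
By (C), the sums over $G$ of $g_z\alpha_z^4$, $\alpha_z$, $\alpha_z^2$, $\alpha_z^3$ and $\alpha_z^4$ all vanish. So ($*$) provides $z\in G$ for which there are two solutions $t$ and $t+W^2/a$.

If $P$ is uncovered, each of these solutions makes some $x_i$ vanish. Then $\xi_i+\xi_j=W^2/a$ for some $i\ne j$. The quadratic form $a(\xi_i+\xi_j)+W^2$ is non-zero. There are $13$ choices for $z$ and $3$ for $\{i,j\}$, so the total number of slabs is at most $2+2\cdot39=80$.
\end{proof}

\begin{theorem}\label{TEOeven}
Let $p=2$, and assume {\rm(A)}, {\rm(B)} and {\rm(C)}. Then $S$ is contained in a complete $4$-general set of size at most $740\,|L|\,q^n$.
\end{theorem}

\begin{proof}
By Proposition \ref{general}, $S$ is $4$-general. By Lemmas \ref{even1} and \ref{even2}, Lemma \ref{slab} applies with $m=365|L|+80$. As $|L|\ge21$, we have $|L|+2m\le740|L|$.
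\end{proof}

\section{Sets in spaces of odd order}\label{s4}

In this section $p=3$, so that $P_z(x)=(z,x,\alpha_z^3x^3,x^2/g_z)$, and (A) is assumed.

\begin{lemma}\label{odd1}
For each $b\in L$, the uncovered vectors with first component $b$ lie in at most $7$ slabs.
\end{lemma}

\begin{proof}
Let $P=(b,a,w^3,d)$ and $U=w-\alpha_ba$. Fix two labels different from $b$. For either of them, say $z$, put $\tau=\alpha_z-\alpha_b$. Discard the slab $U=0$ and the two slabs $a\tau-U=0$. The equation
$$
P=P_b(x)+P_z(y+u)-P_z(y)
$$
is equivalent to
$$
u=U/\tau,\qquad x=a-U/\tau,\qquad x^2/g_b+(2uy+u^2)/g_z=d .
$$
It has a unique solution, and $x,u\ne0$. So $P$ is covered unless $y=0$ or $y+u=0$, in which case
$$
d=\frac{(a-U/\tau)^2}{g_b}\pm\frac{U^2}{\tau^2g_z}.
$$
If $P$ is uncovered, this holds for both labels $z$, with some choice of signs. The two right-hand sides have the same coefficient of $a^2$ and different coefficients of $aU$. So each of the four choices of signs accounts for one more slab.
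\end{proof}

\begin{lemma}\label{odd2}
The uncovered vectors with first component $0$ lie in at most $19$ slabs.
\end{lemma}

\begin{proof}
Let $P=(0,a,w^3,d)$, and discard the slab $a=0$. Take $\lambda_1\in\fq\setminus\mathbb F_3$, $\lambda_2=1$ and $\lambda_3=-1-\lambda_1$. Then $\lambda_i/\lambda_j\notin\mathbb F_3$ for $i\ne j$. For a label $z$ and $W=w/\alpha_z$, the equation $P=\sum\lambda_iP_z(x_i)$ reads
$$
\sum\lambda_ix_i=a,\qquad\sum\lambda_i^{1/3}x_i=W,\qquad\sum\lambda_ix_i^2=g_zd .
$$
All $2\times2$ minors of the first two equations are non-zero. Their solutions are therefore obtained from one of them by adding the same $t\in E$ to each $x_i$. This adds $2at$ to $\sum\lambda_ix_i^2$, so the whole system has a unique solution.

Thus $P$ is covered unless some $x_i$ is zero. In that case $g_zd=Q_i(a,W)$, where the quadratic form $Q_i$ over $\fq$ is the value of $\sum_j\lambda_jx_j^2$ at the solution of the first two equations with $x_i=0$. The coefficient of $a^2$ in $Q_i$ is non-zero. Indeed, let $\{i,j,k\}=\{1,2,3\}$ and take $x_j=\lambda_j^{-1/3}$, $x_k=-\lambda_k^{-1/3}$. Then $W=0$, and the value of the form is $\lambda_j^{1/3}+\lambda_k^{1/3}=-\lambda_i^{1/3}\ne0$.

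Now fix two distinct labels $z,z'$. An uncovered $P$ satisfies
$$
Q_i(a,w/\alpha_z)/g_z=Q_j(a,w/\alpha_{z'})/g_{z'}
$$
for some $i,j$. As $g_z/g_{z'}\notin\fq$, the two sides have different coefficients of $a^2$. The nine pairs $(i,j)$ account for at most $18$ more slabs.
\end{proof}

\begin{theorem}\label{TEOodd}
Let $p=3$, and assume {\rm(A)} and {\rm(B)}. Then $S$ is contained in a complete $4$-general set of size at most $17\,|L|\,q^n$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{general}, and then Lemma \ref{slab} with $m=7|L|+19$.
\end{proof}

\subsection{New upper bounds on $T_3(N,q)$}

\begin{proof}[Proof of Theorem \ref{main}]
Write $N+1=c+3n$ with $3\le c\le8$ and $n$ even. When $N$ is large, Proposition \ref{exist} applies to whichever of the six values of $c$ occurs. Theorems \ref{TEOeven} and \ref{TEOodd} then give
$$
T_3(N,q)\le740\cdot\tfrac43\,q^{c-1+n}\le1000\,q^{\frac{N+2c-2}{3}}\le1000\,q^{\frac{N+14}{3}} .
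$$
The last assertion follows by comparison with (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{codes}]
Take $N=r-1$ and the code defined by a complete $4$-general set of size $k=T_3(N,q)$. Its density is less than $k^3q^3/q^{N+1}\le10^9q^{16}$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{exist}}

We treat the $\alpha_z$ and $g_z$ as variables. Each pattern has a discriminant, and the main step is to show that inequivalent patterns have, with one harmless exception, no common component in their discriminants. The conditions in (B) can then be imposed simultaneously by means of the Chebotarev density theorem. We use it in the following form, which is a consequence of the Lang--Weil estimate \cite{LW}; see \cite{Mea}.

\begin{theorem}\label{cheb}
Let $\widetilde\Omega\to\Omega$ be a finite \'etale Galois cover of smooth, geometrically irreducible varieties over $\mathbb F_Q$, with group $M$, and let $\sigma\in M$. For every sufficiently large $m$ there is a point of $\Omega(\mathbb F_{Q^m})$ whose Frobenius class contains $\sigma$.
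\end{theorem}

Let $\cA$ be the variety of all $(\alpha_z)_{z\in L}$ satisfying the part of (A) that concerns the $\alpha_z$ and, if $p=2$, the last two equations of (C). Let $X$ be the variety of pairs $(\alpha,g)$, where $\alpha\in\cA$ and $g=(g_z)_{z\in L}$ is subject, if $p=2$, to the first five equations of (C).

\begin{lemma}\label{free}
The varieties $\cA$ and $X$ are smooth and geometrically irreducible over $\fq$, and $X$ is a vector bundle over $\cA$. Any eight of the $\alpha_z$ are algebraically independent over $\fb$. Any eight of the $g_z$ are linearly independent on each fibre of $X$.
\end{lemma}

\begin{proof}
For $p=3$ this is clear. Let $p=2$. The equations $\sum_G\alpha_z=\sum_G\alpha_z^3=0$ define a cubic cone in a space of dimension $12$. At a singular point all thirteen coordinates are equal, hence zero. So the cone is geometrically irreducible, and smooth away from its vertex. If the values of eight of the $\alpha_z$ are prescribed, at least five coordinates indexed by $G$ remain, and the two equations can be solved for these over $\fb$. This proves the algebraic independence. It also shows that the inequalities in (A) define a non-empty open set. Finally, on $\cA$ the five equations for $g$ have an invertible Vandermonde matrix on any five coordinates indexed by $G$.
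\end{proof}

Let $K$ be an algebraic closure of the function field $\fb(\cA)$, and let $\Lambda$ be the generic fibre of $X$, viewed as a vector space over $K$. For a pattern $\pi$ put
$$
D_\pi=\sum_{i<j}h_ih_j(\theta_i-\theta_j)^e=\sum_{i<j}\beta_{ij}\,g_{z_i}g_{z_j},\qquad
\beta_{ij}=(\lambda_i\lambda_j)^{e-1}(\theta_i-\theta_j)^e .
$$
This is a function on $X$ defined over $\fq$, and also a quadratic form on $\Lambda$. Replacing $\pi$ by an equivalent pattern multiplies $D_\pi$ by an element of $\fq^*$.

\begin{lemma}\label{disc}
Assume {\rm(A)}.
\begin{itemize}
\item[(i)] Let $p=2$. Over an algebraically closed field, $f_\pi$ restricts to a non-zero binary cubic form on $\Pi_\pi$. This form has a multiple zero if and only if $D_\pi=0$.
\item[(ii)] Let $p=3$. If all $g_z$ are squares in $E$ and $D_\pi$ is a non-square in $E$, then $f_\pi$ has no non-trivial zero in $\Pi_\pi$.
\end{itemize}
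\end{lemma}

\begin{proof}
Put $\mu_j=\sum h_i\theta_i^{\,j}$.

(i) The $\theta_i$ are distinct, by (A) and because $\lambda_1\ne\lambda_2$ in type II. So the restrictions of the four coordinates $y_i$ to $\Pi_\pi$ are pairwise non-proportional. In characteristic $2$ the cube of $Y_0+tY_1$ has coefficients $1,t,t^2,t^3$. Hence the four cubes $y_i^3$ are linearly independent on $\Pi_\pi$, and $f_\pi\ne0$ there.

A non-zero $y\in\Pi_\pi$ is a multiple zero exactly when the differential of $f_\pi$ at $y$ vanishes on $\Pi_\pi$; by Euler's formula this forces $f_\pi(y)=0$. The condition means that $y_i^2=h_i(s+t\theta_i)$ for all $i$, for some $(s,t)\ne(0,0)$. Squaring the equations of $\Pi_\pi$, we see that the vector so defined lies in $\Pi_\pi$ exactly when
$$
s\mu_0+t\mu_1=s\mu_2+t\mu_3=0 .
$$
The determinant of this system is $\mu_0\mu_3+\mu_1\mu_2=D_\pi$.

(ii) With respect to the non-degenerate quadratic form $f_\pi$ on $E^4$, the orthogonal complement of $\Pi_\pi$ is spanned by $(h_i)_i$ and $(h_i\theta_i)_i$. Its Gram determinant is $\mu_0\mu_2-\mu_1^2=D_\pi$. So the determinant of $f_\pi$ on $\Pi_\pi$ is $D_\pi h_1h_2h_3h_4$, up to a non-zero square. As $n$ is even, every element of $\fq$ is a square in $E$, and so are the $h_i$. Thus minus this determinant is a non-square, and the binary form is anisotropic.
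\end{proof}

\begin{lemma}\label{distinct}
Each $D_\pi$ is an irreducible quadratic form on $\Lambda$. Suppose that $D_\pi$ and $D_{\pi'}$ are proportional over $K$. Then their ratio lies in $\fq^*$, and if $p=2$ the patterns $\pi$ and $\pi'$ are equivalent.
\end{lemma}

\begin{proof}
Two patterns involve at most eight labels. By Lemma \ref{free}, we may treat the relevant $\alpha_z$ and $g_z$ as independent variables. We abbreviate $g_{z_i}$ and $\alpha_{z_i}$ to $g_i$ and $\alpha_i$. If $z_i\ne z_j$, then $\beta_{ij}$ is a non-zero constant times the $e$-th power of a linear form involving both $\alpha_i$ and $\alpha_j$.

\emph{Irreducibility.} Write $D_\pi=g_4\ell+D'$, where $\ell\ne0$ and $D'$ do not involve $g_4$. It suffices to show that $\ell$ does not divide $D'$. In type I, the form $D'=\beta_{12}g_1g_2+\beta_{13}g_1g_3+\beta_{23}g_2g_3$ is irreducible. In type II,
$$
\ell=(\beta_{14}+\beta_{24})g_1+\beta_{34}g_3,\qquad D'=\beta_{12}g_1^2+(\beta_{13}+\beta_{23})g_1g_3,
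$$
and $\ell$ divides $D'$ only if
\begin{equation}\label{det}
\beta_{12}\beta_{34}=(\beta_{13}+\beta_{23})(\beta_{14}+\beta_{24}).
\end{equation}
For $j=3,4$, the coefficient of $\alpha_j^e$ in $\beta_{1j}+\beta_{2j}$ is a non-zero multiple of $\lambda_1^{e-1}+\lambda_2^{e-1}=(\lambda_1+\lambda_2)^{e-1}\ne0$. So the right-hand side of (\ref{det}) is the product of a non-zero polynomial in $\alpha_1,\alpha_3$ and a non-zero polynomial in $\alpha_1,\alpha_4$. It is not divisible by $\theta_3-\theta_4$, whereas the left-hand side is. Hence (\ref{det}) fails.

These computations also show that $D_\pi$ involves $g_z$ for every label $z$ of $\pi$. So if $D_\pi$ and $D_{\pi'}$ are proportional, the two patterns have the same labels and the same type. We mark the data of $\pi'$ with a prime.

\emph{Type I.} Order the pairs so that $z_i'=z_i$. For distinct $i,j,k$ we have $\beta_{ij}\beta'_{ik}=\beta_{ik}\beta'_{ij}$. Comparing the factors that involve $\alpha_j$, we find that $\theta_i-\theta_j$ and $\theta_i'-\theta_j'$ are proportional. Thus $(\lambda_i/\lambda_j)^{p-1}=(\lambda_i'/\lambda_j')^{p-1}$. After rescaling $\pi'$ we have $\lambda_i'=\varepsilon_i\lambda_i$ with $\varepsilon_i^{p-1}=1$. For $p=2$ this gives $\pi'=\pi$. For $p=3$ it gives $\beta_{ij}'=\varepsilon_i\varepsilon_j\beta_{ij}$. Then all products $\varepsilon_i\varepsilon_j$ are equal, so all $\varepsilon_i$ are equal, and the patterns are equivalent.

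\emph{Type II.} The three labels satisfy a unique linear relation up to a scalar. So we may rescale $\pi'$ to give each label the same weight in both patterns. Put $\sigma=\lambda_1+\lambda_2$ and $\rho=\lambda_1\lambda_2$. A direct computation gives
$$
\beta_{12}^{\,2}=\alpha_1^6\sigma^3\rho\quad(p=2),\qquad
\beta_{12}^{\,3}=\alpha_1^6\sigma^2\,(\sigma^2/\rho-1)\quad(p=3).
$$
If $\beta_{12}\ne0$, the square term of $D_\pi$ identifies the repeated label, so we may take $z_i'=z_i$. Then $\beta_{34}'=\beta_{34}$, and therefore $\beta_{12}'=\beta_{12}$. Since $\sigma'=\sigma$, the formulas above give $\rho'=\rho$. Hence $\{\lambda_1',\lambda_2'\}=\{\lambda_1,\lambda_2\}$, and the patterns are equivalent.

If $\beta_{12}=0$, then $p=3$ and $\lambda_1=\lambda_2=-\sigma$, and $\pi'$ is of the same special kind. Here $\theta_1=\theta_2=\alpha_1\sigma^{-2/3}$ and $h_1+h_2=\sigma g_1$. So $D_\pi$ is the sum $\sum h_ih_j(\theta_i-\theta_j)^2$ formed from the three labels and their weights, whichever label is repeated. Thus $D_\pi=D_{\pi'}$.
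\end{proof}

Let $\Omega\subset X$ be the open set on which (A) holds and no $D_\pi$ vanishes. It is non-empty by Lemmas \ref{free} and \ref{distinct}. Let $\cP$ be a set of representatives of the equivalence classes of patterns.

When $p=2$, Lemma \ref{disc}(i) shows that the projective zeros of $f_\pi$ in $\Pi_\pi$ form an \'etale cover of $\Omega$ of degree $3$. Let $M\subseteq\prod_{\pi\in\cP}S_3$ be the geometric monodromy group of these covers taken together.

\begin{lemma}\label{mono}
If $p=2$, then $M$ contains $\prod_{\pi\in\cP}A_3$.
\end{lemma}

\begin{proof}
Fix $\pi\in\cP$. On $\Pi_\pi$ we can write $f_\pi=\sum_zf_z/g_z$, where $z$ runs over the labels of $\pi$ and the $f_z$ are binary cubics over $K$. The cubics $f_{z_3}$ and $f_{z_4}$ are non-zero multiples of $y_3^3$ and $y_4^3$, so they have no common zero. The $1/g_z$ are independent variables, and by Gauss's lemma $f_\pi$ is irreducible over $K(\Lambda)$. Hence $M$ is transitive on the three zeros of $f_\pi$.

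By Lemma \ref{distinct}, there is a point $g^\circ\in\Lambda$ at which $D_\pi=0$, condition (A) holds, and $D_{\pi'}\ne0$ for all other $\pi'\in\cP$. At $g^\circ$ the cubic $f_\pi$ has a zero $y^\circ$ of multiplicity $m\in\{2,3\}$. Choose $v\in\Lambda$ such that
$$
D_\pi(v)\ne0\qquad\text{and}\qquad\sum_zf_z(y^\circ)\,v_z/(g^\circ_z)^2\ne0 .
$$
This is possible because the $f_z(y^\circ)$ are not all zero. Then $g=g^\circ+sv$ defines a point of $\Omega$ over the field $K((s))$. At this point $f_\pi(y^\circ)$ has $s$-adic valuation exactly $1$, by the second condition on $v$.

By Hensel's lemma, in a local coordinate at $y^\circ$ the cubic $f_\pi$ has an Eisenstein factor of degree $m$ over $K[[s]]$. This factor is irreducible, and it is separable because $D_\pi(g)\ne0$. Every other $f_{\pi'}$ has three simple zeros modulo $s$, so it splits over $K((s))$. The absolute Galois group of $K((s))$ therefore yields an element of $M$ which is non-trivial in the factor $\pi$ and trivial in all other factors.

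So the intersection of $M$ with the factor $\pi$ is a non-trivial subgroup of $S_3$, normalized by a transitive subgroup of $S_3$. Such a subgroup contains $A_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $p=2$, and let $M'\subseteq\prod_{\pi\in\cP}S_3$ be the monodromy group of the same covers over $\fq$. The quotient $M'/M$ is cyclic, and by Lemma \ref{mono} it has exponent at most $2$. So over $\mathbb F_{q^2}$ the Galois closure of the covers is geometrically irreducible, with group $M$. Apply Theorem \ref{cheb} with $Q=q^2$ to an element of $M$ which is a $3$-cycle in every factor. For all large even $n$ we get a point of $\Omega(E)$ at which no $f_\pi$ has a non-trivial zero over $E$. This point satisfies (A), (B) and (C).

Let $p=3$. Choose one $D_\pi$ from each proportionality class. By Lemma \ref{distinct}, these forms and the $g_z$ are pairwise non-proportional irreducible polynomials on $\Lambda$. They are therefore independent modulo squares in $\fb(X)$. Their square roots define a geometrically irreducible \'etale Galois cover of $\Omega$, whose group changes the signs of the roots independently. By Theorem \ref{cheb}, for all large $n$ there is a point of $\Omega(E)$ at which every $g_z$ is a square and every chosen $D_\pi$ is a non-square. The other $D_\pi$ are multiples of the chosen ones by elements of $\fq^*$, and these elements are squares in $E$ when $n$ is even. So (B) holds by Lemma \ref{disc}(ii).
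\end{proof}

\end{document}
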